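\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\Prf}{\noindent\textbf{Proof.\ }}
\newcommand{\bx}{\strut\hfill$\blacksquare$\medbreak}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\B}{{\mathcal{B}}}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\E}{{\mathcal{E}}}
\newcommand{\F}{{\mathcal{F}}}
\newcommand{\G}{{\mathcal{G}}}
\renewcommand{\H}{{\mathcal{H}}}
\renewcommand{\L}{{\mathcal{L}}}
\newcommand{\M}{{\mathcal{M}}}
\newcommand{\R}{{\mathcal{R}}}
\renewcommand{\S}{{\mathcal{S}}}
\newcommand{\T}{{\mathcal{T}}}
\newcommand{\U}{{\mathcal{U}}}
\newcommand{\V}{{\mathcal{V}}}
\newcommand{\W}{{\mathcal{W}}}
\newcommand{\fA}{{\mathfrak{A}}}
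\newcommand{\fD}{{\mathfrak{D}}}
\newcommand{\fM}{{\mathfrak{M}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Frustration-free stabilization]%
{Frustration-free stabilization of mixed quantum states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A state of a multipartite quantum system is frustration-free
stabilizable if it is the attracting steady state of a sum of local
Lindblad generators, each of which annihilates it.  Johnson, Ticozzi
and Viola found a necessary condition for this, proved it sufficient
for states of full rank, and conjectured that it is always sufficient.
We disprove the conjecture and characterize the stabilizable states of
every rank.  The least possible dimension of the space of steady
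states is computed from the minimal invariant subspaces of a
nonself-adjoint algebra attached to the state, and one explicit
generator attains it.  The conjecture fails for a state of rank two on
four qubits.  It also fails, for suitable local dimensions, whenever
two maximal neighbourhoods overlap, and then even if frustrated
generators are allowed.
\end{abstract}
\maketitle

One way to prepare a quantum state is to engineer a dissipative
evolution which converges to it from every initial condition.  The
work of Kraus et al.\ \cite{KBD} and of Verstraete, Wolf and Cirac
\cite{VWC} showed that many entangled states can be reached when each
term of the generator acts on only a few subsystems.  This raises the
question of which states can be prepared under a given locality
constraint.  Ticozzi and Viola \cite{TV1,TV2} answered it for pure
states and purely dissipative dynamics.  The state must span the
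intersection of the supports of its local marginals.

Johnson, Ticozzi and Viola \cite{JTV} took up the problem for mixed
states.  They considered \emph{frustration-free} generators, in which
every local term annihilates the target $\rho$.  To each neighbourhood
they attached the smallest fixed point space $\F_j$ compatible with
$\rho$, and showed that stabilization requires
$\bigcap_j\F_j=\bbC\rho$.  They proved that this is sufficient when
$\rho$ has full rank, and more generally under a hypothesis on the
support of $\rho$ which they showed is not necessary.  They conjectured
that the hypothesis can be dropped.  Discrete time analogues of their
results appear in \cite{TZJV}.  Frustration-free generators for
particular classes of mixed states have since been studied in their
own right, among them commuting Gibbs states \cite{KB} and
renormalization fixed points \cite{LRS}.  As far as we know, the
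conjecture and the characterization problem for general rank have
remained open.

This paper settles both.  We associate to $\rho$ an algebra $\fA$ which
contains the Kraus operators of every local channel that fixes $\rho$.
Its minimal invariant subspaces determine how many steady states a
frustration-free generator is forced to have.  The intersection
$\bigcap_j\F_j$ detects only those subspaces on which the local terms
share a steady state.  There can be others, and we give several
examples.  We do not characterize the states which can be stabilized
by frustrated generators, and we do not estimate rates of convergence.

\section{Background}\label{S:background}

All Hilbert spaces are finite dimensional, and $\fM_m$ denotes the
$m\times m$ matrices.  A \emph{state} is a positive operator of trace
one.  A \emph{channel} is a map $\Phi(X)=\sum_iK_iXK_i^*$ with
$\sum_iK_i^*K_i=I$.  The span of the $K_i$ depends only on $\Phi$, and
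is called its \emph{Kraus span}.  Kraus spans add under averaging and
multiply under composition.  If the Kraus span contains $I$, then
$\Phi-\eps\id$ is completely positive for some $\eps>0$, as one sees
from the Choi matrix.

We write $\Fix\Phi$ for the space of fixed points.  It is self-adjoint,
and contains the positive and negative parts of each of its
self-adjoint elements.  The support of a fixed state is invariant for
the $K_i$, and every non-zero invariant subspace supports a fixed state.

The form of $\Fix\Phi$ is well known \cite{Lin,BN}.  We need to relate
it to minimal invariant subspaces, for which we use results of
Davidson, Kribs and Shpigel \cite{DKS}.

\begin{thm}\label{structure}
Let $\Phi$ be a channel, let $\fA$ be the unital algebra generated by
its Kraus operators, and let $\V$ be the span of the minimal non-zero
$\fA$-invariant subspaces.  There is an orthogonal decomposition
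$\V=\bigoplus_g\V_g\otimes\bbC^{m_g}$ and there are faithful states
$\sigma_g$ on $\V_g$ such that
\[
 \fA|_\V=\bigoplus_g\B(\V_g)\otimes I
 \qquad\text{and}\qquad
 \Fix\Phi=\bigoplus_g\sigma_g\otimes\fM_{m_g}.
\]
\end{thm}

\Prf Theorems 5.13 and 5.15 of \cite{DKS}, applied to the tuple
$(K_i^*)$, state that $\fA|_\V$ is a C*-algebra, and that its commutant
is the fixed point space of the dual of $\Phi|_{\B(\V)}$.  This gives
the decomposition, and shows that the fixed points of $\Phi$ supported
on $\V$ form a space of dimension $\sum_gm_g^2$.  The Kraus operators
induce a channel on each $\V_g$.  It has a fixed state $\sigma_g$,
which is faithful by irreducibility.  Counting dimensions, we see that
$\bigoplus_g\sigma_g\otimes\fM_{m_g}$ is the space of all fixed points
supported on $\V$.

Let $Q$ be the projection onto $\V^\perp$.  Since $\V$ is invariant,
$\Phi^*(Q)\le Q$.  So $\Phi^{*k}(Q)$ decreases to a fixed point $Y$ of
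$\Phi^*$ with $0\le Y\le Q$.  Suppose that $Y\ne0$.  As in
\cite[Lemma~5.10]{DKS}, a unit vector $x$ in the top eigenspace of $Y$
satisfies
\[
 \|Y\|=\sum_i\langle YK_ix,K_ix\rangle
 \le\|Y\|\sum_i\|K_ix\|^2=\|Y\|,
\]
and so this eigenspace is invariant.  It then contains a minimal
invariant subspace orthogonal to $\V$, which is absurd.  Hence $Y=0$,
and every fixed state $\sigma$ has $\Tr(\sigma Q)=\Tr(\sigma Y)=0$.
\bx

A \emph{generator} is a map $\L$ such that $e^{t\L}$ is a channel for
all $t\ge0$.  It has the Lindblad form
\[
 \L(X)=\sum_iK_iXK_i^*+GX+XG^*,\qquad
 G=-\mathrm{i}H-\tfrac12\sum_iK_i^*K_i,
\]
with $H=H^*$.  If $\Phi$ is a channel, then $\Phi-\id$ is a generator.
A \emph{steady state} is a state in $\ker\L$.

\begin{lem}\label{support}
The support of a steady state $\sigma$ is invariant for $G$ and for
each $K_i$.
\end{lem}

\Prf Let $Q$ be the projection onto $\ker\sigma$.  From
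$Q\L(\sigma)Q=0$ we get $QK_i\sigma=0$ for all $i$.  Then
$Q\L(\sigma)=0$ reduces to $QG\sigma=0$.
\bx

Now let $\Lambda$ be a finite set of sites.  For $R\subset\Lambda$,
write $\H_R=\bigotimes_{a\in R}\H_a$ and $R'=\Lambda\setminus R$, and
let $\H=\H_\Lambda$.  We fix subsets $N_1,\dots,N_n$ which cover
$\Lambda$, called \emph{neighbourhoods}.  Operators and maps on
$\H_{N_j}$ are called \emph{local}, and are extended to $\H$ by
tensoring with the identity.

Fix a state $\rho$ on $\H$, with marginals $\rho_R$.  Put
$\rho_j=\rho_{N_j}$ and $\S_j=\supp\rho_j$.  A sum $\L=\sum_j\L_j$ of
local generators \emph{stabilizes} $\rho$ if $e^{t\L}(\sigma)\to\rho$
for every state $\sigma$.  It is \emph{frustration-free} if
$\L_j(\rho)=0$ for every $j$.  We call $\rho$ \emph{frustration-free
stabilizable} if some $\L$ has both properties.  This is the property
denoted FFQLS in \cite{JTV}.

Let $\C_j$ be the set of channels on $\H_{N_j}$ whose extensions fix
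$\rho$.  These are exactly the channels which fix every element of the
\emph{Schmidt span}
\[
 \Sigma_j=\bigl\{\Tr_{N_j'}\bigl((I\otimes B)\rho\bigr):
          B\in\B(\H_{N_j'})\bigr\}.
\]
A local generator $\L_j$ annihilates $\rho$ if and only if
$e^{t\L_j}\in\C_j$ for all $t\ge0$.  Define
\[
 \F_j^0=\bigcap_{\Phi\in\C_j}\Fix\Phi
 \qquad\text{and}\qquad
 \F_j=\F_j^0\otimes\B(\H_{N_j'}).
\]
Then $\F_j^0$ is the smallest fixed point space of a channel which
contains $\Sigma_j$ (see Lemma~\ref{local}).  It is the minimal fixed
point set of \cite{JTV}, where it is computed algebraically from
$\Sigma_j$.  The \emph{intersection condition} is
\begin{equation}\label{IC}
 \bigcap_{j=1}^n\F_j=\bbC\rho .
\end{equation}
The conjecture of \cite{JTV} is that \eqref{IC} implies that $\rho$ is
frustration-free stabilizable.  It is proved there under the additional
\emph{support condition} $\G=\supp\rho$, where
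\[
 \G=\bigcap_{j=1}^n\S_j\otimes\H_{N_j'} .
\]

\section{Main Results}\label{S:main}

Let $\fA_j$ be the span of the Kraus operators of all channels in
$\C_j$.  This is an algebra, and it can be read off from $\F_j^0$.  It
is self-adjoint only when $\rho_j$ is faithful.  Let $\fA$ be the
algebra on $\H$ generated by $\fA_1,\dots,\fA_n$.  We call an
$\fA$-invariant subspace a \emph{trap}, since no local channel which
fixes $\rho$ can move a state out of it.

The minimal traps fall into equivalence classes with multiplicities
$m_g$.  Theorem~\ref{degeneracy} shows that
\[
 \min\{\dim\ker\L:\L\text{ is frustration-free}\}=\sum_gm_g^2,
\]
and exhibits a generator attaining the minimum.  The dimension of
$\bigcap_j\F_j$ is the same sum, taken over only some of the classes.
It follows (Theorem~\ref{criterion}) that $\rho$ is frustration-free
stabilizable if and only if
\[
 \bigcap_j\F_j=\bbC\rho
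 \qquad\text{and}\qquad
 \fA^*[\supp\rho]=\H .
\]
Here $\fA^*[\W]$ is the span of the vectors $A^*w$ for $A\in\fA$ and
$w\in\W$.  The same criterion governs discrete time protocols.

The second condition does not follow from the first.  For each $r\ge2$
there is a state of rank $r$ on four sites, with two neighbourhoods,
which satisfies \eqref{IC} but forces $\dim\ker\L\ge r$
(Theorem~\ref{bell}).  For $r=2$ it is a biased mixture of two products
of Bell pairs, and it can be stabilized by a frustrated generator.
Other counterexamples cannot be stabilized by any sum of local
generators.  These exist, for suitable local dimensions, as soon as two
maximal neighbourhoods overlap; and for all other families of
neighbourhoods the conjecture is true (Theorem~\ref{geometry}).

We also find a new case in which \eqref{IC} does suffice.  This is when
$\rho$ is a multiple of a projection and the complement of each
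neighbourhood lies in a neighbourhood (Theorem~\ref{flat}).  It covers
every system with two neighbourhoods.  With three neighbourhoods, the
conjecture fails even for multiples of projections.

\section{The Local Algebras}\label{S:local}

We first describe $\fA_j$.  On $\S_j$, the following lemma is the
theorem of Koashi and Imoto \cite{KI,HJPW}.  We include a proof because
the behaviour off $\S_j$ matters for us.  Let $P_j$ be the projection
onto $\S_j$, let $Q_j=I-P_j$, and let $d_j=\dim\H_{N_j}$.  Operators on
$\S_j$ are extended by zero.

\begin{lem}\label{local}
There is an orthogonal decomposition
$\S_j=\bigoplus_\ell\R_\ell\otimes\U_\ell$ and there are faithful
states $\omega_\ell$ on $\R_\ell$ with the following properties.
\begin{enumerate}
\item $\F_j^0=\bigoplus_\ell\omega_\ell\otimes\B(\U_\ell)$.
\item $\fA_j=\fD_j+\B(\H_{N_j})Q_j$, where
      $\fD_j=\bigoplus_\ell\B(\R_\ell)\otimes I$.
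\item Let $\Pi_\ell$ be the projection onto $\R_\ell\otimes\U_\ell$.
The channel
\begin{equation}\label{canonical}
 \E_j(X)=\sum_\ell\omega_\ell\otimes\Tr_{\R_\ell}(\Pi_\ell X\Pi_\ell)
         +\Tr(Q_jX)\,\frac{I}{d_j}
\end{equation}
belongs to $\C_j$, has Kraus span $\fA_j$, and has $\Fix\E_j=\F_j^0$.
\end{enumerate}
\end{lem}

\Prf The set $\C_j$ is convex, contains $\id$, and is closed under
composition.  So $\fA_j$ is a unital algebra, and it is the Kraus span
of a single channel $\Phi\in\C_j$.  Since $\rho_j\in\Sigma_j$, the
subspace $\S_j$ is invariant for $\fA_j$.

Every element of $\Sigma_j$ is supported on $\S_j$.  Hence $\C_j$
contains the channel $X\mapsto P_jXP_j+\Tr(Q_jX)I/d_j$, and therefore
$\fA_j$ contains $\B(\H_{N_j})Q_j$.  So an invariant subspace which is
not contained in $\S_j$ is the whole space, and is not minimal.  Apply
Theorem~\ref{structure} to $\Phi$.  The minimal invariant subspaces lie
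in $\S_j$, and they span it because $\rho_j$ is fixed.  We obtain a
decomposition of $\S_j$ for which $\fA_j|_{\S_j}=\fD_j$ and
$\Fix\Phi=\bigoplus_\ell\omega_\ell\otimes\B(\U_\ell)$.  This proves (2).

In particular $\rho_j=\bigoplus_\ell\omega_\ell\otimes\tau_\ell$ with
each $\tau_\ell$ positive definite.  Any $\Psi\in\C_j$ has its Kraus
operators in $\fA_j$, so it acts on $\B(\R_\ell\otimes\U_\ell)$ as
$\Psi_\ell\otimes\id$.  As $\Psi$ fixes $\rho_j$, each $\Psi_\ell$
fixes $\omega_\ell$.  Thus $\Psi$ fixes $\Fix\Phi$, which proves (1).

Since the $\omega_\ell$ are faithful, the Kraus span of
\eqref{canonical} is $\fD_j+\B(\H_{N_j})Q_j$.  The map $\E_j$ multiplies
$\Tr(Q_jX)$ by $\Tr(Q_j)/d_j<1$.  So this quantity vanishes at a fixed
point, and it follows that
$\Fix\E_j=\bigoplus_\ell\omega_\ell\otimes\B(\U_\ell)$.  This contains
$\Sigma_j$, and hence $\E_j\in\C_j$.
\bx

\begin{rem}\label{recognize}
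Three observations will let us compute examples.  First,
\eqref{canonical} defines a channel with fixed point space
$\bigoplus_\ell\omega_\ell\otimes\B(\U_\ell)$ for \emph{any}
decomposition of $\S_j$ and any faithful states.  So if such a space
contains $\Sigma_j$, then it contains $\F_j^0$.  Second,
$\rho_j^{-1}\F_j^0=\bigoplus_\ell I\otimes\B(\U_\ell)$ is an algebra,
where the inverse is taken on $\S_j$.  Third, $\fD_j$ is the commutant
of this algebra in $\B(\S_j)$.  So any presentation of $\F_j^0$ in the
form (1) yields $\fA_j$ by formula (2).
\end{rem}

\section{The Steady States}\label{S:steady}

Define the \emph{canonical generator}
\[
 \L_0=\sum_{j=1}^n(\E_j-\id)=n(\Psi-\id),
 \qquad\text{where}\quad \Psi=\frac1n\sum_{j=1}^n\E_j .
\]
It is frustration-free, and the Kraus operators of $\Psi$ generate
$\fA$.  Apply Theorem~\ref{structure} to $\Psi$.  The span of the
minimal traps is $\V=\bigoplus_g\V_g\otimes\bbC^{m_g}$, and we obtain
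faithful states $\sigma_g$ on $\V_g$.  Every channel with Kraus
operators in $\fA$ acts on $\B(\V_g\otimes\bbC^{m_g})$ in the form
$\Phi_g\otimes\id$.  Say that $g$ is \emph{balanced} if
$(\E_j)_g(\sigma_g)=\sigma_g$ for every $j$.

\begin{thm}\label{degeneracy}
Every frustration-free generator $\L$ satisfies
$\dim\ker\L\ge\sum_gm_g^2$, and equality holds for $\L_0$.  Moreover
\[
 \ker\L_0=\bigoplus_g\sigma_g\otimes\fM_{m_g}
 \qquad\text{and}\qquad
 \bigcap_j\F_j=\bigoplus_{g\ \mathrm{balanced}}
               \sigma_g\otimes\fM_{m_g}.
\]
\end{thm}

\Prf The formula for $\ker\L_0=\Fix\Psi$ is Theorem~\ref{structure}.
If $\L=\sum_j\L_j$ is frustration-free, then each $e^{t\L_j}$ has its
Kraus operators in $\fA$.  By the Trotter formula, $e^{t\L}$ acts on
$\B(\V_g\otimes\bbC^{m_g})$ as $\Phi_{g,t}\otimes\id$ for a semigroup
of channels $\Phi_{g,t}$.  This semigroup has a fixed state
$\sigma_g'$.  So $\ker\L$ contains
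$\bigoplus_g\sigma_g'\otimes\fM_{m_g}$.

By Lemma~\ref{local}, $\F_j$ is the fixed point space of $\E_j$ on
$\B(\H)$.  Hence $\bigcap_j\F_j\subset\ker\L_0$.  An element
$\bigoplus_g\sigma_g\otimes Y_g$ of $\ker\L_0$ is fixed by every $\E_j$
exactly when $Y_g=0$ for each unbalanced $g$.
\bx

Thus \eqref{IC} says that there is just one balanced class, and that it
has multiplicity one.  In that case $\supp\rho$ is the corresponding
minimal trap.  The condition says nothing about unbalanced classes.

\begin{thm}\label{criterion}
For a state $\rho$ of any rank, the following are equivalent.
\begin{enumerate}
\item $\rho$ is frustration-free stabilizable.
\item The canonical generator $\L_0$ stabilizes $\rho$.
\item Every non-zero trap contains $\supp\rho$.
\item The intersection condition holds and $\fA^*[\supp\rho]=\H$.
\item There is a sequence of channels $\Phi_k\in\bigcup_j\C_j$ such
that $\Phi_k\cdots\Phi_1(\sigma)\to\rho$ for every state $\sigma$.
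\item $(\E_n\cdots\E_1)^k(\sigma)\to\rho$ for every state $\sigma$.
\end{enumerate}
\end{thm}

\Prf Since $\Psi(\rho)=\rho$, the subspace $\supp\rho$ is a trap
contained in $\V$.  So (3) is equivalent to $\sum_gm_g^2=1$.  By
Theorem~\ref{degeneracy}, (1) implies (3).

Assume (3), so that $\ker\L_0=\bbC\rho$.  The spectrum of $\Psi$ lies
in the closed unit disk, and hence the non-zero eigenvalues of $\L_0$
have negative real part.  The bounded semigroup $e^{t\L_0}$ therefore
converges to a trace preserving projection onto $\bbC\rho$.  This is
(2), and (2) implies (1).

The orthogonal complement of $\fA^*[\supp\rho]$ is the largest trap
orthogonal to $\supp\rho$.  If (3) holds, this trap is zero, and
\eqref{IC} holds because $\bigcap_j\F_j\subset\ker\L_0$.  Conversely,
assume (4).  Then $\supp\rho$ is one of the summands
$\V_g\otimes\bbC^{m_g}$, with $m_g=1$.  Any other summand would be a
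non-zero trap orthogonal to it.  So (3) holds.

Assume (3) again, and let $\Theta=\E_n\cdots\E_1$.  Its Kraus span is
the span of $\fA_n\cdots\fA_1$, which contains $I$ and generates $\fA$.
So $\Fix\Theta=\bbC\rho$ by Theorem~\ref{structure}.  Also $\Theta$ is
a convex combination of $\id$ and a channel, with positive weight on
$\id$.  Hence $1$ is its only eigenvalue of modulus one, and (6)
follows.  Clearly (6) implies (5).  Finally, the channels in (5) keep a
state supported on a trap inside that trap.  So (5) implies (3).
\bx

Condition (4) is checked by linear algebra.  Put $\W_0=\supp\rho$ and
$\W_{k+1}=\sum_j\fA_j^*[\W_k]$.  These subspaces increase, and reach
$\fA^*[\supp\rho]$ in fewer than $\dim\H$ steps.

\section{Traps and Supports}\label{S:traps}

We now look at where the traps can lie.  The operators in
$\B(\H_{N_j})Q_j$ reset a neighbourhood whose local constraint is
violated.  Such resets are the mechanism used in \cite{VWC,TV1,JTV}.
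The next lemma expresses their effect on an invariant subspace.

Call $R\subset\Lambda$ \emph{free} for a trap $\M$ if
$\H_R\otimes v\subset\M$ for some non-zero $v\in\H_{R'}$.  The empty
set is free for every non-zero trap.

\begin{lem}\label{free}
Let $\M$ be a trap containing $\H_R\otimes v$.  If $\H_R\otimes v$ is
not contained in $\S_j\otimes\H_{N_j'}$, then $R\cup N_j$ is free for
$\M$.
\end{lem}

\Prf There are vectors $y\in\S_j^\perp$, $\xi\in\H_{R\cap N_j}$ and
$\eta\in\H_{R\setminus N_j}$ such that
$(y^*\otimes I)(\xi\otimes\eta\otimes v)\ne0$.  This vector has the form
$\eta\otimes w$, where $w\in\H_{(R\cup N_j)'}$ does not depend on
$\eta$.  For every $x\in\H_{N_j}$, the operator $xy^*$ belongs to
$\fA_j$.  So $\M$ contains $x\otimes\eta\otimes w$ for all $x$ and
$\eta$.
\bx

\begin{cor}\label{meets}
Every non-zero trap has non-zero intersection with $\G$.
\end{cor}

\Prf Choose a maximal free set $R$, with vector $v$, and let $\xi$ be a
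non-zero vector in $\supp\rho_R$.  If $N_j\not\subset R$, then
$\xi\otimes v\in\S_j\otimes\H_{N_j'}$ by Lemma~\ref{free}.  If
$N_j\subset R$, the same is true because
$\supp\rho_R\subset\S_j\otimes\H_{R\setminus N_j}$.
\bx

This recovers the sufficiency theorem of \cite{JTV}.  For if \eqref{IC}
holds and $\G=\supp\rho$, then every non-zero trap meets the minimal
trap $\supp\rho$, and so contains it.  For a pure state one has
$\Sigma_j=\B(\S_j)$ and $\bigcap_j\F_j=\B(\G)$.  So the support
condition follows from \eqref{IC}, and the conjecture is true in rank
one.

The following result needs no support condition.

\begin{thm}\label{flat}
Suppose that the complement of each neighbourhood is contained in a
neighbourhood.  Then every trap orthogonal to $\supp\rho$ is contained
in $\G$.  If in addition $\rho$ is a multiple of a projection, then
$\rho$ is frustration-free stabilizable if and only if it satisfies the
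intersection condition.
\end{thm}

\Prf Let $\M$ be a trap orthogonal to $\supp\rho$, and suppose that
$\M\not\subset\G$.  By Lemma~\ref{free} with $R=\emptyset$, some $N_j$
is free.  Choose a maximal free set $R\supset N_j$, with vector $v$.
Since $\M\ne\H$, the set $R'$ is not empty.  By hypothesis it lies in
some $N_k$, and so $N_k\not\subset R$.  By Lemma~\ref{free},
\[
 \H_R\otimes v\subset\S_k\otimes\H_{N_k'}
 \subset\H_R\otimes\supp\rho_{R'} .
\]
Hence $\Tr\bigl(\rho\,(I\otimes vv^*)\bigr)
=\langle\rho_{R'}v,v\rangle>0$.  This contradicts the orthogonality of
$\M$ and $\supp\rho$.

Now let $\rho$ be a multiple of a projection which satisfies
\eqref{IC}.  As $\rho\in\F_j$, we have
$\rho=\bigoplus_\ell\omega_\ell\otimes Y_\ell$ with each $Y_\ell$
positive and non-zero.  So each $\omega_\ell$ is scalar.  Therefore
$\F_j$ consists of the operators supported on $\S_j\otimes\H_{N_j'}$
which commute with $\fD_j$.  A trap $\M$ orthogonal to $\supp\rho$ lies
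in $\G$ and reduces each C*-algebra $\fD_j$.  So the projection onto
$\M$ belongs to every $\F_j$, and \eqref{IC} gives $\M=0$.  Now apply
Theorem~\ref{criterion}.
\bx

\section{Counterexamples}\label{S:examples}

Let $\Lambda=\{1,2,3,4\}$, $N_1=\{1,2,3\}$ and $N_2=\{2,3,4\}$.  Give
each site the space $\bbC^r$, with basis $|x\rangle$ for $x\in\bbZ_r$.
Define maximally entangled vectors
\[
 \beta_i=\frac1{\sqrt r}\sum_{x\in\bbZ_r}|x,x+i\rangle,
\]
and let $e_{ik}=\beta_i\otimes\beta_k$, where the first factor is on
sites $1,2$ and the second on sites $3,4$.

\begin{thm}\label{bell}
Let $r\ge2$, and let $(p_i)_{i\in\bbZ_r}$ be a strictly positive
probability vector which is not invariant under any non-zero
translation.  Then the rank $r$ state
\[
 \rho=\sum_{i\in\bbZ_r}p_i\,e_{ii}e_{ii}^*
\]
satisfies the intersection condition, but every frustration-free
generator has at least $r$ steady states with orthogonal supports.
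\end{thm}

\Prf Let $V|x\rangle=|x+1\rangle$, so that
$\beta_i=(V^{-i}\otimes I)\beta_0=(I\otimes V^i)\beta_0$.  Put
$\omega=\operatorname{diag}(p_i)$.  Define isometries of
$\bbC^r\otimes\bbC^r$ into $\H_{N_1}$ and $\H_{N_2}$ by
\[
 W_1(|i\rangle\otimes u)=\beta_i\otimes V^{-i}u
 \qquad\text{and}\qquad
 W_2(u\otimes|k\rangle)=V^ku\otimes\beta_k .
\]
The partial trace of $(I\otimes B)\beta_0\beta_0^*$ over the second
factor is $B^t/r$, and likewise with the factors interchanged.
Consequently
\[
 \Sigma_1=W_1(\omega\otimes\fM_r)W_1^*
 \qquad\text{and}\qquad
 \Sigma_2=W_2(\fM_r\otimes\omega)W_2^* .
\]
By Remark~\ref{recognize}, $\F_j^0=\Sigma_j$.  Moreover
$\fD_1=W_1(\fM_r\otimes I)W_1^*$ and
$\fD_2=W_2(I\otimes\fM_r)W_2^*$.  The supports are
$\S_1=\spn\{\beta_i\}\otimes\bbC^r$ and
$\S_2=\bbC^r\otimes\spn\{\beta_k\}$.  Thus $\G=\spn\{e_{ik}\}$.

Observe that
\begin{equation}\label{coordinates}
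 e_{i,i+g}=(W_1\otimes I)(|i\rangle\otimes\beta_g)
          =(I\otimes W_2)(\beta_{-g}\otimes|i+g\rangle).
\end{equation}
So both $\fA_1$ and $\fA_2$ leave invariant each of the orthogonal
subspaces
\[
 \T_g=\spn\{e_{i,i+g}:i\in\bbZ_r\},\qquad g\in\bbZ_r .
\]
These are $r$ traps.  Each supports a steady state of any
frustration-free generator.

Let $X\in\F_1\cap\F_2$.  It is supported on $\G$.  By
\eqref{coordinates}, membership in $\F_1$ means that
\[
 X=\sum_{i,g,h}p_i\,z_{gh}\,e_{i,i+g}\,e_{i,i+h}^*
\]
for some scalars $z_{gh}$.  So the entry of $X$ between $e_{ik}$ and
$e_{i'k'}$ vanishes unless $i=i'$.  In the same way, membership in
$\F_2$ shows that it vanishes unless $k=k'$.  Hence $X$ is diagonal,
and its entry at $e_{i,i+g}$ has the two expressions
\[
 p_i\,z_g=p_{i+g}\,z_g' .
\]
Summing over $i$ gives $z_g=z_g'$.  By the hypothesis on $(p_i)$, it
follows that $z_g=0$ for $g\ne0$.  So $X=z_0\rho$.
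\bx

The mechanism is easy to describe.  The first neighbourhood drives the
label of the left pair to the distribution $(p_i)$, and the second does
the same for the right pair.  Neither can change the difference of the
labels.  When this difference is not zero the two demands conflict.  So
the dynamics stays in $\T_g$ forever, although $\T_g$ carries no common
fixed state.

\begin{eg}
For $r=2$, frustration removes the obstruction.  Let $Z_a$ be the Pauli
matrix $\operatorname{diag}(1,-1)$ at site $a$, and let
\[
 H=Z_1-Z_2Z_3Z_4=Z_1(I-Z_1Z_2Z_3Z_4).
\]
This is a sum of local terms.  It vanishes on $\T_0=\supp\rho$.  On
$\T_1$ it acts as $2Z_1$, and $Z_1\T_1$ is orthogonal to $\G$.  We claim
that $\L=\L_0-\mathrm{i}[H,\,\cdot\,]$ stabilizes $\rho$.

Clearly $\L(\rho)=0$.  Let $\M$ be the support of a steady state.  By
Lemma~\ref{support}, it is an $H$-invariant trap.  If $\M\subset\G$,
then $\M\subset\T_0$, and so $\M=\T_0$ by minimality.  Otherwise
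Lemma~\ref{free} shows that some neighbourhood is free, say $N_1$.
Since $\S_2$ contains no subspace $\H_{\{2,3\}}\otimes v$ with $v\ne0$,
a second application of the lemma gives $\M=\H$.  Thus no two steady
states have orthogonal supports.  A non-zero self-adjoint element of
$\ker\L$ with trace zero would provide two such states.  Hence
$\ker\L=\bbC\rho$.  In finite dimensions, a unique steady state
attracts all states \cite{SW}.
\end{eg}

The remaining examples are diagonal in a product basis.  We regard a
diagonal operator as a function on strings, and write a string as
$(y,z)$ with $y$ on $N_j$ and $z$ on $N_j'$.  Call $y$ \emph{allowed} if
$\rho_j(y)>0$.  Two allowed strings are \emph{equivalent} if they give
the same conditional distribution $\rho(\,\cdot\,|y)$ of $z$.

\begin{lem}\label{diagonal}
Let $\rho$ be diagonal.  In Lemma~\ref{local} one may take $\R_\ell$ to
be the span of the $\ell$th equivalence class, $\U_\ell=\bbC$, and
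$\omega_\ell$ the normalized restriction of $\rho_j$.  An operator $X$
belongs to $\bigcap_j\F_j$ if and only if it is diagonal and, for each
$j$,
\begin{enumerate}
\item $X(y,z)=0$ whenever $y$ is not allowed; and
\item for allowed $y$, the ratio $X(y,z)/\rho_j(y)$ depends only on $z$
and the class of $y$.
\end{enumerate}
\end{lem}

\Prf The space $\Sigma_j$ is spanned by the functions
$y\mapsto\rho_j(y)\rho(z|y)$.  It is contained in
$\spn\{\omega_\ell\}$, and so $\F_j^0\subset\spn\{\omega_\ell\}$ by
Remark~\ref{recognize}.  The unital algebra $\rho_j^{-1}\F_j^0$ contains
the functions $y\mapsto\rho(z|y)$, which separate the classes.  Hence
equality holds.  An element of $\F_j$ is therefore diagonal at the
sites of $N_j$.  As the neighbourhoods cover $\Lambda$, the rest follows.
\bx

Call a neighbourhood \emph{maximal} if it is not properly contained in
another.  We may assume that the neighbourhoods are distinct.

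\begin{thm}\label{geometry}
If the maximal neighbourhoods are pairwise disjoint, then the
intersection condition implies frustration-free stabilizability.

If two maximal neighbourhoods overlap, then for suitable local
dimensions there is a state which satisfies the intersection condition
and is not stabilized by any sum of local generators, frustration-free
or not.  All sites may be taken to be qubits if the overlap has at least
two sites.  Otherwise it suffices to give one site dimension four.
\end{thm}

\Prf Suppose that the maximal neighbourhoods are disjoint, and let
$\sigma$ be the tensor product of the marginals of $\rho$ on them.  A
local channel which fixes $\rho$ fixes these marginals, and hence fixes
$\sigma$.  So \eqref{IC} forces $\rho=\sigma$.  This product state is
stabilized by the sum of the generators which replace each maximal
neighbourhood by its marginal.

Now suppose that $N_1$ and $N_2$ are maximal and overlap.  Put a qubit
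at every site, and a second qubit at the common site if there is only
one.  Choose two qubits $b$ and $b'$ in the overlap.  Let $D$ consist of
$b$ and the qubits of $N_1\setminus N_2$.  Let $E$ consist of the other
qubits of $N_1\cup N_2$.  Then $D$ lies in $N_1$, while $E$ lies in
$N_2$ and contains $b'$.  For a string $x$, let $u(x)$ and $v(x)$ be its
parities on $D$ and $E$.  Call $x$ \emph{even} if $u(x)=v(x)$, and
\emph{odd} otherwise.  Choose distinct positive numbers $p_0,p_1$,
normalized so that
\[
 \rho(x)=\begin{cases}p_{u(x)}&\text{if $x$ is even,}\\
                      0&\text{if $x$ is odd}\end{cases}
\]
is a state.

We verify \eqref{IC}.  Since $N_2\setminus N_1$ is not empty, every
string on $N_1$ is allowed.  Two of them are equivalent exactly when
they have the same parity, and $\rho_1$ is proportional to $p_u$.
Symmetrically, the classes on $N_2$ are given by parity, and $\rho_2$ is
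proportional to $p_v$.  Let $X\in\bigcap_j\F_j$.  By
Lemma~\ref{diagonal}, $X$ is diagonal, and
\begin{itemize}
\item $X/p_u$ is unchanged by flipping an even number of qubits of $N_1$;
\item $X/p_v$ is unchanged by flipping an even number of qubits of $N_2$.
\end{itemize}
A qubit outside $N_1\cup N_2$ lies in some $N_j$, and flipping it changes
neither $\rho_j(y)$ nor the class of $y$.  So $X$ does not depend on
these qubits.  Any two even strings are joined by flips of these three
kinds.  Hence $X$ is a multiple of $\rho$ on the even strings.

Let $x$ be a string with $u(x)=0$ and $v(x)=1$, and let $\tilde x$ be
obtained by flipping $b$ and $b'$.  Both rules apply, and give
\[
 \frac{X(x)}{p_0}=\frac{X(\tilde x)}{p_1}
 \qquad\text{and}\qquad
 \frac{X(x)}{p_1}=\frac{X(\tilde x)}{p_0}.
\]
So $X(x)=X(\tilde x)=0$.  Every odd string is one of such a pair, and
this proves \eqref{IC}.

Finally, let $\L$ be any sum of local generators with $\L(\rho)=0$.
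Write it in Lindblad form with local operators $K_i$.  Let $\Gamma$ be
the product of the Pauli matrices $Z$ over $D\cup E$, and let
$P_\pm=(I\pm\Gamma)/2$.  The support of $\rho$ is the range of $P_+$.
The part $K_i^-=(K_i-\Gamma K_i\Gamma)/2$ of $K_i$ which reverses parity
acts on the same neighbourhood as $K_i$.  By Lemma~\ref{support},
$K_i^-P_+=0$.  By maximality, no neighbourhood contains $N_1\cup N_2$.
So there is a qubit in $D\cup E$ on which $K_i^-$ does not act.
Conjugating by the flip of this qubit gives $K_i^-P_-=0$.  Thus every
$K_i$ commutes with $\Gamma$.

Lemma~\ref{support} now shows that the Hamiltonian of $\L$ leaves the
range of $P_+$ invariant.  Being self-adjoint, it also commutes with
$\Gamma$.  So $\Gamma$ is a strong symmetry in the sense of \cite{BP}.
A state supported on the odd strings stays there, and cannot converge
to $\rho$.
\bx

\begin{rem}
The gap between the two dimensions in Theorem~\ref{degeneracy} can be
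exponentially large.  Take a chain of $4k$ qubits, with all sets of
three consecutive sites as neighbourhoods.  Divide it into $k$ blocks,
and put on each the four qubit state of Theorem~\ref{geometry}.  The
neighbourhoods inside the blocks already force \eqref{IC}.  Every
neighbourhood misses a qubit of every block, and the flipping argument
above shows that $\fA$ commutes with the parity of each block.  So
$\dim\bigcap_j\F_j=1$, while every frustration-free generator has
$\dim\ker\L\ge2^k$.
\end{rem}

The examples so far depend on unequal weights, as they must when there
are only two neighbourhoods.  In the last example the weights are
equal, and the trap is not contained in $\G$.  It shows that the
hypothesis on the neighbourhoods in Theorem~\ref{flat} cannot be
omitted.

\begin{eg}
Take five sites of dimensions $2,3,4,3,2$, with
\[
 N_1=\{1,2,3\},\qquad N_2=\{3,4,5\},\qquad N_3=\{1,5\}.
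\]
Let $\rho$ be the uniform mixture of the nine strings
\begin{equation}\label{nine}
 {*}0000,\qquad {*}0110,\qquad 01210,\qquad 0132{*},\qquad 0202{*},
\end{equation}
where $*$ stands for either $0$ or $1$.  The equivalence classes of
allowed strings are
\begin{align*}
 N_1:&\quad\{000,100\},\quad\{001,101,012\},\quad\{013,020\};\\
 N_2:&\quad\{000,110\},\quad\{210,320,321\},\quad\{020,021\};\\
 N_3:&\quad\{00\},\quad\{10\},\quad\{01\}.
\end{align*}
Each marginal is constant on each of its classes.  So by
Lemma~\ref{diagonal}, an element $X$ of $\bigcap_j\F_j$ is a function
which vanishes on strings that are not allowed on some neighbourhood,
and is unchanged by moves within a class.

Consecutive entries of \eqref{nine} are joined by moves in $N_2$, $N_1$,
$N_2$ and $N_1$ in turn, and each $*$ can be changed by a move.  So $X$
is constant on these nine strings.  The only other strings which are
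allowed on all three neighbourhoods are
\[
 00020,\qquad 10020,\qquad 00021,\qquad 02000 .
\]
The first three are joined by moves to $10021$, which is not allowed on
$N_3$.  The last is joined to $01300$, which is not allowed on $N_2$.
Hence $X$ vanishes on all four, and \eqref{IC} holds.

However $\M=\bbC^2\otimes|002\rangle\otimes\bbC^2$ is a trap.  Indeed,
it is invariant for $\fA_1$ because $\{000,100\}$ is a class on $N_1$,
and for $\fA_2$ because $\{020,021\}$ is a class on $N_2$.  It is
invariant for all operators on $N_3$.  Since $\M$ is orthogonal to
$\supp\rho$, Theorem~\ref{criterion} shows that $\rho$ is not
frustration-free stabilizable.
\end{eg}

\begin{thebibliography}{99}

\bibitem{BN} B. Baumgartner and H. Narnhofer,
\textit{The structures of state space concerning quantum dynamical
semigroups}, Rev. Math. Phys. \textbf{24} (2012), 1250001.

\bibitem{BP} B. Bu\v{c}a and T. Prosen,
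\textit{A note on symmetry reductions of the Lindblad equation:
transport in constrained open spin chains},
New J. Phys. \textbf{14} (2012), 073007.

\bibitem{DKS} K.R. Davidson, D.W. Kribs and M.E. Shpigel,
\textit{Isometric dilations of non-commuting finite rank $n$-tuples},
Canad. J. Math. \textbf{53} (2001), 506--545.

\bibitem{HJPW} P. Hayden, R. Jozsa, D. Petz and A. Winter,
\textit{Structure of states which satisfy strong subadditivity of
quantum entropy with equality},
Comm. Math. Phys. \textbf{246} (2004), 359--374.

\bibitem{JTV} P.D. Johnson, F. Ticozzi and L. Viola,
\textit{General fixed points of quasi-local frustration-free quantum
semigroups: from invariance to stabilization},
Quantum Inf. Comput. \textbf{16} (2016), 657--699.

\bibitem{KB} M.J. Kastoryano and F.G.S.L. Brand\~ao,
\textit{Quantum Gibbs samplers: the commuting case},
Comm. Math. Phys. \textbf{344} (2016), 915--957.

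\bibitem{KI} M. Koashi and N. Imoto,
\textit{Operations that do not disturb partially known quantum states},
Phys. Rev. A \textbf{66} (2002), 022318.

\bibitem{KBD} B. Kraus, H.P. B\"uchler, S. Diehl, A. Kantian,
A. Micheli and P. Zoller,
\textit{Preparation of entangled states by quantum Markov processes},
Phys. Rev. A \textbf{78} (2008), 042307.

\bibitem{Lin} G. Lindblad,
\textit{A general no-cloning theorem},
Lett. Math. Phys. \textbf{47} (1999), 189--196.

\bibitem{LRS} Y. Liu, A. Ruiz-de-Alarc\'on, G. Styliaris, X.-Q. Sun,
D. P\'erez-Garc\'{\i}a and J.I. Cirac,
\textit{Parent Lindbladians for matrix product density operators},
preprint, 2025.

\bibitem{SW} S.G. Schirmer and X. Wang,
\textit{Stabilizing open quantum systems by Markovian reservoir
engineering}, Phys. Rev. A \textbf{81} (2010), 062306.

\bibitem{TV1} F. Ticozzi and L. Viola,
\textit{Stabilizing entangled states with quasi-local quantum dynamical
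semigroups}, Phil. Trans. R. Soc. A \textbf{370} (2012), 5259--5269.

\bibitem{TV2} F. Ticozzi and L. Viola,
\textit{Steady-state entanglement by engineered quasi-local Markovian
dissipation}, Quantum Inf. Comput. \textbf{14} (2014), 265--294.

\bibitem{TZJV} F. Ticozzi, L. Zuccato, P.D. Johnson and L. Viola,
\textit{Alternating projections methods for discrete-time stabilization
of quantum states},
IEEE Trans. Automat. Control \textbf{63} (2018), 819--826.

\bibitem{VWC} F. Verstraete, M.M. Wolf and J.I. Cirac,
\textit{Quantum computation and quantum-state engineering driven by
dissipation}, Nature Physics \textbf{5} (2009), 633--636.

\end{thebibliography}

\end{document}
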